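\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{examp}[thm]{Example}
\newtheorem{remar}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\BB}{\mathbb B}
\newcommand{\OO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
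\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\bA}{\mathbf A}
\newcommand{\bH}{\mathbf H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\rhobar}{\bar\rho}
\newcommand{\uk}{\underline k}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\wtimes}{\mathbin{\widehat\otimes}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}

\title[Supercuspidal points of non-scalar weight]{Density of supercuspidal points of fixed non-scalar weight in deformation rings of induced representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a finite extension of $\Qp$ and let $\rhobar$ be an absolutely irreducible mod $p$ representation of its Galois group, of dimension $n\ge2$, with $n[F:\Qp]\ge3$. We prove that the supercuspidal points of a fixed Hodge--Tate weight are Zariski dense in the framed deformation ring of $\rhobar$ if and only if the weight is not scalar. The weight need not be regular, and there is no condition on $p$ or on the ramification of $F$. We also treat other induced representations, and representations of Coxeter type with values in reductive groups.
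\end{abstract}

\maketitle

\section{Introduction}

For which Hodge--Tate weights are the potentially semi-stable points of that weight Zariski dense in a local Galois deformation ring? Hellmann--Schraen \cite{HS} and Emerton--Pa\v{s}k\=unas \cite{EP} proved density theorems for regular weights, using automorphic forms. For residual representations which are irreducible, and for many other induced ones, we replace regularity by a necessary and sufficient condition. The proof is local.

We first fix notation. Let $F$ be a finite extension of $\Qp$, where $p$ is any prime. Our coefficient field $L$ is finite and Galois over $\Qp$ and is enlarged when convenient. It has ring of integers $\OO$, uniformizer $\pi$ and residue field $\FF$. We write $R^\square$ for the framed deformation ring of a continuous representation $\rhobar:G_F\to\GL_n(\FF)$, and $\rho_x$ for the representation at a closed point $x$ of $\Spec R^\square[1/p]$.

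A \emph{weight} $\uk$ consists of a multiset $k_\tau$ of $n$ integers for each embedding $\tau:F\to L$. It is \emph{regular} if no $k_\tau$ has a repetition, and \emph{scalar} if each $k_\tau$ is a single integer repeated $n$ times. For an extension $E/F$ of degree $n$, let $\Sigma(\uk,E)$ be the set of $x$ such that $\rho_x$ is potentially crystalline with Hodge--Tate weights $\uk$, and the Weil--Deligne representation $\WD(\rho_x)$ is irreducible and induced from a character of $W_E$.

\begin{thm}\label{A}
Let $E/F$ be an extension of degree $n\ge2$ with $[E:\Qp]\ge3$, and let $\rhobar$ be induced from a character of $G_E$. Let $\uk$ be a weight. Assume one of the following:
\begin{itemize}
\item[(a)] some element of $G_F$ permutes the $F$-embeddings of $E$ as an $n$-cycle;
\item[(b)] some $k_\tau$ contains an integer with multiplicity one.
\end{itemize}
Then $\Sigma(\uk,E)$ is Zariski dense in $\Spec R^\square$ if and only if $\uk$ is not scalar.
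\end{thm}

Condition (a) holds if $E/F$ is unramified, totally tamely ramified, cyclic, or of prime degree. Under (b) the extension is arbitrary. Since an absolutely irreducible $\rhobar$ is induced from the unramified extension of degree $n$, we obtain:

\begin{cor}\label{cor_irr}
Let $\rhobar$ be absolutely irreducible, with $n\ge2$ and $(F,n)\ne(\Qp,2)$. The potentially crystalline points of weight $\uk$ with irreducible Weil--Deligne representation are Zariski dense in $\Spec R^\square$ if and only if $\uk$ is not scalar.
\end{cor}

\begin{remar}
One may take $k_\tau=\{1,0,\dots,0\}$ for one $\tau$ and $k_\tau=\{0,\dots,0\}$ for all the others. In particular, the $F$-analytic lifts of $\rhobar$ are dense in $\Spec R^\square$. Density always refers to the scheme: in the rigid analytic generic fibre, fixing the Sen polynomial is a closed condition.
\end{remar}

\begin{remar}
If $\uk$ is regular and $p\nmid2n$, then \cite{EP} and \cite{BIP} give density of the supercuspidal points for every $\rhobar$. We have not been able to remove the assumption that $\rhobar$ is induced, so Theorem \ref{A} does not contain that result. In the excluded case $(F,n)=(\Qp,2)$ every non-scalar weight is regular, and those papers apply when $p>2$.
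\end{remar}

The method works for other groups. Let $G$ be a split connected reductive group over $\OO$ whose root system is irreducible, with Coxeter number $h$. We say that $\rhobar:G_F\to G(\FF)$ is \emph{of Coxeter type} if it maps inertia into a split maximal torus, and a Frobenius element to a representative of a Coxeter element of its Weyl group. A weight is now a conjugacy class of cocharacters of $G$ for each $\tau$.

\begin{thm}\label{B}
Let $\rhobar$ be of Coxeter type, assume $h[F:\Qp]\ge3$, and fix a weight which is not central. Consider the potentially crystalline lifts of this weight whose Weil representation lies in no proper parabolic subgroup. Their closure in the spectrum of the framed deformation ring of $\rhobar$ contains an irreducible component.
\end{thm}

\subsection{An idea of the proof}
Let $f\in R^\square$ vanish on $\Sigma(\uk,E)$. We expand $f$ along the family of lifts $\Ind_E^F\chi$, whose base is the spectrum of an Iwasawa algebra $\Lambda$. The normal bundle of this family is a direct sum of groups $H^1(\psi)$, where the characters $\psi$ are ratios of conjugates of $\chi$. The leading form of $f$ is a polynomial on this bundle which vanishes on $\bigoplus H^1_f(\psi)$ whenever $\chi$ has the prescribed weight. So we must show that these Bloch--Kato subspaces satisfy no polynomial equation over $\Lambda$, even if they are only lines. This is Theorem \ref{BKdense}, and its proof has two parts.

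First we show that near the boundary of weight space $H^1(\psi)$ splits into lines, one for each embedding, and that $H^1_f(\psi)$ is a sum of some of these lines. The splitting is constructed in characteristic $p$, using a perfectoid algebra with two different untilts. The lines are preserved by \emph{contiguity operators}, which relate $\chi$ to its twists by algebraic characters. Hence the equations of the Bloch--Kato subspaces generate a proper submodule of a difference module.

Secondly we show that this difference module is irreducible. The splitting supplies a torus in its Galois group. We carry this information to the algebraic characters along the hypersurfaces on which one Sen weight is a fixed integer. At an algebraic character the Bloch--Kato exponential has a one-dimensional kernel, and this forces the Galois group to be large.

\subsection{Historical remarks}
Hellmann and Schraen \cite{HS} treated crystabelline points of fixed regular weight. For $p\nmid 2n$, regular $\uk$, and $E/F$ unramified or totally ramified, \cite[Thm.\,1.1]{EP} says that the closure of $\Sigma(\uk,E)$ contains an irreducible component, under a lifting hypothesis since proved by Emerton and Gee. B\"ockle, Iyengar and Pa\v{s}k\=unas determined the components of $R^\square$ and obtained density in all of them, still for regular weights and $p\nmid2n$ \cite[Thm.\,6.1]{BIP}.

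Our splitting is a relative of the signed decompositions of Rubin \cite{Rub}, Kobayashi \cite{Kob}, and Burungale--Kobayashi--Nakamura--Ota \cite{BKNO}. For linear forms, Theorem \ref{BKdense} is akin to the theorems of Perrin-Riou and Berger on universal norms \cite{Ber}. The use of two untilts of a product comes from the theory of diamonds \cite{SW}. The group theory in section \ref{sec_irr} follows the way Katz \cite{Katz} computes differential Galois groups.

\subsection{The structure of the paper}
In section \ref{sec_gen} we state Theorem \ref{BKdense} and define the contiguity operators. In section \ref{sec_split} we construct the splitting. In section \ref{sec_irr} we prove irreducibility and deduce Theorem \ref{BKdense}. In section \ref{sec_appl} we prove Theorems \ref{A} and \ref{B}.

\section{Generalities}\label{sec_gen}

Let $C$ be the completion of an algebraic closure of $L$. Uniformizers correspond to geometric Frobenius elements, and the cyclotomic character has weight $1$. We write $H^i(K,-)$ for the continuous cohomology of $G_K$.

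\subsection{Characters of tori}
Let $T$ be a torus over $\Qp$, split by $L$, with character lattice $X$. Let $U$ be the maximal compact subgroup of $T(\Qp)$. We fix a finite Galois-stable set $\Phi$ of cocharacters of $T$, which we call \emph{roots}, and put $\xi_\beta=\langle\xi,\beta\rangle$ for $\xi\in X$ and $\beta\in\Phi$. We assume:
\begin{itemize}
\item $\Phi\cap\mathbb Q\beta=\{\pm\beta\}$ for every $\beta\in\Phi$;
\item every Galois orbit $o\subset\Phi$ has sum zero and has at least three elements.
\end{itemize}
An orbit $o$ determines a field $E_o$ whose embeddings $\iota_\beta:E_o\to L$ are indexed by $\beta\in o$, and a homomorphism
$$\nu_o:E_o^\times\to T(\Qp),\qquad \nu_o(x)=\prod_{\beta\in o}\beta(\iota_\beta x).$$
Since $o$ has sum zero, $\nu_o$ takes values in $U$, and so extends to $G_{E_o}$. We call $k\in X$ \emph{primitive} if every orbit contains a root with $k_\beta\neq0$. Every orbit then contains a root with $k_\beta>0$.

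\begin{examp}\label{ex_GL}
Let $E/F$ be as in Theorem \ref{A}, and let $T$ be the torus with $T(\Qp)=E^\times$. The embeddings $\sigma:E\to L$ index a basis of its cocharacters. Let $\Phi$ consist of the $\sigma-\sigma'$ with $\sigma\ne\sigma'$ and $\sigma|_F=\sigma'|_F$. Then $E\otimes_FE=E\times\prod_oE_o$, the map $\nu_o$ is the ratio of the two norms from $E_o$ to $E$, and $|o|\ge[E:\Qp]\ge3$.
\end{examp}

Let $\cW$ be the rigid space over $L$ of continuous characters $\chi$ of $U$. Write $U=\mu\times\Zp^d$ with $\mu$ finite, and let $u_1,\dots,u_d$ be a basis of $\Zp^d$. The components of $\cW$ are indexed by the characters of $\mu$. Each is the open polydisc attached to the ring $\Lambda=\OO\br{Y_1,\dots,Y_d}$, where $1+Y_i=\chi(u_i)$. We view $X$ as a subgroup of $\cW(L)$. It meets every component, because $\mu$ is a finite subgroup of $T$.

Differentiation defines an \'etale homomorphism $s:\cW\to X\otimes\mathbb G_a$, and we put $s_\beta=\langle s,\beta\rangle$. We say that $\chi$ has \emph{weight} $k\in X$ if $s(\chi)=k$, that is, if $\chi/k$ has finite order.

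The character $\psi_o=\chi\circ\nu_o$ of $G_{E_o}$ has Sen weight $s_\beta$ at $\iota_\beta$. These weights add up to zero, so $\psi_o$ is never cyclotomic and $H^2(E_o,\psi_o)=0$ at every point. Thus the finitely generated module $H^1(E_o,\Lambda(\psi_o))$ commutes with base change to affinoids over $\cW$, see \cite[\S1]{Pot}. It defines a vector bundle $\cH_o$ of rank $|o|$ on the open set $\cW^*$ where no $\psi_o$ is trivial.

\begin{thm}\label{BKdense}
Fix a component of $\cW$ and a primitive $k\in X$. Let $P$ be a polynomial function on the vector space
$$\bigoplus_oH^1(E_o,\Lambda(\psi_o))\otimes_\Lambda\Frac\Lambda.$$
Suppose that $P$ vanishes on $\bigoplus_oH^1_f(E_o,\psi_o)$ at every point of weight $k$ outside the zero set of some non-zero element of $\Lambda$. Then $P=0$.
\end{thm}

\subsection{Walls}
A \emph{wall} is a smooth hypersurface $\{s_\beta=j\}$ with $\beta\in\Phi$ and $j\in\ZZ$. Let $\cW^0$ be the identity component of $\cW$.

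\begin{lem}\label{connected}
The walls of $\cW^0$ are geometrically connected.
\end{lem}

\begin{proof}
Over $C$ the map $s:\cW^0\to X\otimes\mathbb G_a$ is a product of logarithms. So it is a Galois \'etale covering, whose group is the torsion subgroup of $\cW^0$. By translation we may take $j=0$. It suffices to show that the identity component $H$ of $\ker s_\beta$ contains every torsion point.

If not, there is a non-zero $u\in\Zp^d$ killed by all the torsion points of $H$. The bounded function $\chi\mapsto\chi(u)$ on $H$ descends to the affine space $\beta^\perp$, so it is constant. Hence the $\Qp$-rational vector $\log u\in\operatorname{Lie}T$ is a multiple of $\beta$. The orbit of $\beta$ is then contained in $\{\pm\beta\}$, which we have excluded.
\end{proof}

We use Sen theory for families of characters in the following form, see \cite{Sen} and \cite[\S4.1]{BC}. Let $K/\Qp$ be finite, let $A$ be an affinoid $K$-algebra, and let $\psi:G_K\to A^\times$ have Sen weight $a\in A$ at the embedding $K\to A$. Put $H^i=H^i(K,C\wtimes_KA(\psi))$.
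\begin{itemize}
\item[(S)] $H^i=0$ for $i\ge2$, and $H^1$ is an invertible $A/a$-module which commutes with base change. If $a$ is not a zero divisor then $H^0=0$. If $a=0$ then $H^0$ is invertible and commutes with base change.
\end{itemize}

Fix an orbit $o$. Let $B_e=B_\cris^{\varphi=1}$ and $B_\beta^+=B_\dR^+\otimes_{E_o,\iota_\beta}L$. For $a\in\mathbb N^o$ let $\BB_a$ be the Banach space of elements of $B_e\otimes_{\Qp}L$ whose $\beta$-component lies in $t^{-a_\beta}B^+_\beta$ for all $\beta\in o$. The fundamental exact sequence gives
\begin{equation}\label{fund}
0\to L\to\BB_a\to\bigoplus_{\beta\in o}t^{-a_\beta}B_\beta^+/B_\beta^+\to0.
\end{equation}
Let $A$ be the ring of an affinoid in the wall $s_\beta=j$, where $\beta\in o$. We have maps
\begin{align*}
\exp_\beta&:H^0\bigl(E_o,(t^{-j}B_\beta^+/B_\beta^+)\wtimes_LA(\psi_o)\bigr)\to H^1(E_o,A(\psi_o))&&\text{if }j>0,\\
\exp^*_\beta&:H^1(E_o,A(\psi_o))\to H^1\bigl(E_o,(B_\beta^+/t^{1-j})\wtimes_LA(\psi_o)\bigr)&&\text{if }j\le0,
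\end{align*}
the first being a connecting map of \eqref{fund}. By (S), the source of the first and the target of the second are invertible modules which commute with base change. So, locally on the wall and up to a unit, $\exp_\beta$ is a section of $\cH_o$ and $\exp^*_\beta$ is a linear form on $\cH_o$.

For $\xi\in X$ the character $\xi\circ\nu_o=\prod\iota_\beta^{\xi_\beta}$ is algebraic on all of $E_o^\times$. As a Galois character it is therefore crystalline, with trivial $\varphi$-module. Hence there is a unit $t_\xi$ of $B_e\otimes L$ on which $G_{E_o}$ acts by $\xi\circ\nu_o$. Its $\beta$-component generates $t^{\xi_\beta}B_\beta^+$. We choose $t_\xi$ multiplicatively in $\xi$.

\begin{lem}\label{BK}
Let $\chi\in\cW^*$ have weight $k$, and let $o^+=\{\beta\in o:k_\beta>0\}$.
\begin{enumerate}
\item The forms $\exp^*_\beta$, $\beta\in o\setminus o^+$, are linearly independent at $\chi$. Their common kernel is $H^1_f(E_o,\psi_o)$, and it contains the vectors $\exp_\beta$, $\beta\in o^+$.
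\item If $\chi=k$, then the vectors $\exp_\beta$, $\beta\in o^+$, satisfy exactly one linear relation up to scalars, and all its coefficients are non-zero.
\end{enumerate}
\end{lem}

\begin{proof}
We use the exact sequences of \cite[\S3.8]{BK}. They give $\dim H^1_f=|o^+|$. Since $\WD(\psi_o)$ has finite order, $D_\cris(\psi_o^{-1}(1))^{\varphi=1}=0$, and so $H^1_f=H^1_g$. The common kernel in (1) is the kernel of the map to $H^1(E_o,B_\dR^+\otimes\psi_o)$. It is contained in $H^1_g$ and has dimension at least $|o^+|$. The $\exp_\beta$ are the components of the Bloch--Kato exponential, whose image lies in $H^1_f$. This proves (1).

The kernel of the exponential is the image of $D_\cris(\psi_o)^{\varphi=1}$ in $D_\dR/\mathrm{Fil}^0$. For $\chi=k$ it is spanned by $t_k^{-1}$, which has a pole at each $\beta\in o^+$. This proves (2).
\end{proof}

\subsection{Contiguity}
Let $A$ be the ring of a closed polydisc in $\cW$. By \eqref{fund} and (S), the map
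$$H^1(E_o,A(\psi_o))\to H^1(E_o,\BB_a\wtimes_LA(\psi_o))$$
is injective, and its cokernel is killed by a product of functions $s_\beta-j$ which does not depend on $A$. Let $\xi^*$ denote pullback under translation by $\xi\in X$. If $c$ is a section of $\cH_o$ and $a$ is large, then $t_\xi\cdot\xi^*c$ is a class in the right hand side. It thus defines a meromorphic section $S_\xi c$ of $\cH_o$. We have $S_\xi S_\eta=S_{\xi\eta}$ and $S_\xi(gc)=\xi^*g\cdot S_\xi c$.

For a fixed component of $\cW$, let $\cM$ be the fraction field of its ring of analytic functions, and let $\bH_o=H^1(E_o,\Lambda(\psi_o))\otimes_\Lambda\cM$. For $\xi\in X\cap\cW^0$ the operator $S_\xi$ is a semilinear automorphism of $\bH_o$. The other $S_\xi$ identify the spaces attached to different components.

\section{Splitting near the boundary}\label{sec_split}

We fix a component of $\cW$. The goal of this section is the following proposition.

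\begin{prop}\label{split}
The component contains a closed polydisc $\DD\subset\cW^*_C$, centred at a character of finite order, over which each $\cH_o$ has a basis $(e_\beta)_{\beta\in o}$ with the following properties. We denote the dual basis by $(\lambda_\beta)$.
\begin{enumerate}
\item On $\DD\cap\{s_\beta=j\}$, the section $\exp_\beta$ is a multiple of $e_\beta$ if $j>0$, and the form $\exp_\beta^*$ is a multiple of $\lambda_\beta$ if $j\le0$.
\item If $\xi\in X$ preserves $\DD$, then $S_\xi e_\beta=a_{\beta,\xi}e_\beta$, where $a_{\beta,\xi}$ is a unit times the rational function $\Gamma(s_\beta+\xi_\beta)/\Gamma(s_\beta)$ of $s_\beta$.
\item If $k$ and $P$ satisfy the hypotheses of Theorem \ref{BKdense}, then $P$ vanishes on the span of the $e_\beta$ with $k_\beta>0$.
\end{enumerate}
\end{prop}

\subsection{A perfectoid algebra}
Let $K\subset C$ be a finite extension of $\Qp$. Let $\Omega$ be a copy of the tilt $C^\flat$ with \emph{trivial} Galois action, and let $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in\Omega$.

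Let $B_I(\Omega)$ be the Banach algebra of Fargues--Fontaine \cite{FF}, for a compact interval $I$ such that $\theta:W(\OO_\Omega)\to C$ extends to it. The function $t_\Omega=\log[\epsilon]$ has finitely many zeros on $B_I(\Omega)\otimes_{\Qp}K$, and they are simple. Let $Q$ be a rational localization which contains only one of them, namely the one given by $\theta$ and the inclusion $K\subset C$.

The ring $B_I(\Omega)$ is strongly noetherian \cite{Ked}. Hence $Q$ is noetherian, $t_\Omega$ is not a zero divisor in it, and $Q/t_\Omega=C$. Moreover, $Q\wtimes_KK'$ is perfectoid for every perfectoid field $K'\supset K$ \cite[Thm.\,5.3.9]{KL}. We put
$$\cR^\sharp=Q\wtimes_KC,\qquad\cR=(\cR^\sharp)^\flat,$$
with $G_K$ acting through $C$. Then $\cR$ is an algebra over $C^\flat$. It is also an algebra over $\Omega$, by $a\mapsto([a^{1/p^i}])_i$, and the action of $G_K$ is $\Omega$-linear.

\begin{lem}\label{charp}
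Let $\kappa:G_K\to\Zp$ be a ramified continuous homomorphism. Then $H^i(K,\cR(\epsilon^\kappa))$ is one-dimensional over $\Omega$ if $i=1$, and is zero otherwise.
\end{lem}

\begin{proof}
Let $K_\infty=\bigcup K_j$ be the $\Zp$-extension cut out by $\kappa$, let $\gamma$ generate its Galois group, and put $M^\sharp=Q\wtimes_K\widehat K_\infty$ and $M=(M^\sharp)^\flat$. For $m\ge0$ let $\epsilon_m=\epsilon^{\kappa(\gamma)/p^m}$, and consider the operators
$$\delta_m=\epsilon_m\gamma-1\ \text{ on }M,\qquad\delta_m^\sharp=[\epsilon_m]\gamma-1\ \text{ on }M^\sharp.$$
By almost purity, the cohomology in question is that of $\delta_0:M\to M$. Since $(\delta_mx)^{p^m}=\delta_0(x^{p^m})$, it suffices to show for one $m$ that $\delta_m$ is injective with one-dimensional cokernel.

\emph{Step 1: $\delta_m^\sharp$ is injective, with closed image and cokernel $Q/t_\Omega$.} By \cite[\S3.1]{Tate}, for large $j$ we have $\widehat K_\infty=K_j\oplus V_j$, where $\gamma^{p^j}-1$ is invertible on $V_j$ and its inverse is bounded independently of $j$. Put $v=[\epsilon_m]$. Since $v^{p^j}\to1$ in $Q$, the operator $(v\gamma)^{p^j}-1$ is invertible on $Q\wtimes V_j$ for large $j$. Hence so is $v\gamma-1$. By the normal basis theorem, $Q\otimes K_j\cong Q[\gamma]/(\gamma^{p^j}-1)$. On this module $v\gamma-1$ divides $v^{p^j}-1$ and has cokernel $Q/(v^{p^j}-1)$. Finally, $v^{p^j}-1$ is a unit times $t_\Omega$ for large $j$.

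\emph{Step 2: a lower bound.} We define norms on $M$ and $M^\sharp$ by
$$|x|=\inf\{|a|:a\in\Omega,\ x\in aM^\circ\},\qquad|y|=\inf\{|a|:a\in\Omega,\ y\in[a]M^{\sharp\circ}\}.$$
Then $|x^\sharp|=|x|$. Choose a pseudo-uniformizer $\varpi_0\in\Omega$ such that $[\varpi_0]$ divides $p$ in $M^{\sharp\circ}$. We have $M^\circ/\varpi_0=M^{\sharp\circ}/[\varpi_0]$, and $\delta_m$ and $\delta^\sharp_m$ agree on this ring.

If $x,x'\in M^\circ$ are congruent modulo $\varpi_0^{p^i}$, then $x^\sharp$ and $x'^\sharp$ are congruent modulo $[\varpi_0]^{i+1}$. Apply this to $x'=\epsilon_0\gamma(x)$, for which $x'^\sharp=[\epsilon_0]\gamma(x^\sharp)$. We see that if $\delta_0x$ tends to zero with $x\in M^\circ$, then so does $\delta_0^\sharp x^\sharp$, and hence so does $x$ by Step 1. So there is $c>0$ with $|\delta_0x|\ge c|x|$ for all $x$. Taking roots, $|\delta_mx|\ge c^{1/p^m}|x|$.

Put $\eta=|\varpi_0|^{1/4}$ and fix $m$ with $c^{1/p^m}\ge\eta$. By scaling and reducing modulo $\varpi_0$, we also get $|\delta_m^\sharp y|\ge\eta|y|$ for all $y$.

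\emph{Step 3: the cokernel.} Choose $y_0\in M^{\sharp\circ}$ whose image in the cokernel of $\delta_m^\sharp$ has norm at least $\eta$. Every element of $C$ has the form $\theta([a])$. So by Step 1, every $y\in M^\sharp$ can be written as $[a]y_0+\delta_m^\sharp z$. Any such expression satisfies $|a|\le\eta^{-1}|y|$, and then $|z|\le\eta^{-2}|y|$ by Step 2.

Let $x_0\in M^\circ$ have the same reduction as $y_0$, and define $\Psi:\Omega\oplus M\to M$ by $\Psi(a,z)=ax_0+\delta_mz$. Reduction modulo $\varpi_0$ gives two facts. A pair of norm in $(\eta,1]$ has image of norm greater than $\eta^3$. An element of norm at most $\eta^2$ is within $\eta^4$ of the image of the unit ball. The first shows that the $\Omega$-linear map $\Psi$ is injective. The second shows, by successive approximation, that it is surjective.
\end{proof}

\subsection{The second untilt}
Let $\cR^\natural$ be the perfectoid $C$-algebra obtained by untilting $\cR$ as an $\Omega$-algebra. The group $G_K$ acts $C$-linearly on it. The $C^\flat$-algebra structure of $\cR$ gives an equivariant map $W(\OO_{C^\flat})\to\cR^\natural$, which extends to $B_J(C^\flat)$ for a large enough interval $J$. In particular, the usual period $t$ has an image in $\cR^\natural$, and there is an equivariant map $B_e\otimes L\to\cR^\natural[1/t]$.

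\begin{lem}\label{untilt}
The element $t$ is not a zero divisor in $\cR^\natural$, and for $i\ge1$ there are equivariant topological isomorphisms $\cR^\natural/t^i\cong(B^+_\dR/t^i)\wtimes_KC$, where $G_K$ acts trivially on the factor $C$.
\end{lem}

\begin{proof}
Let $\omega\in W(\OO_{C^\flat})$ and $\omega_\Omega\in W(\OO_\Omega)$ generate the kernels of $\theta$. They are not zero divisors in $\mathbf W=W(\cR^\circ)[1/[\varpi_0]]$, and $\cR^\sharp=\mathbf W/\omega$, $\cR^\natural=\mathbf W/\omega_\Omega$. The Frobenius of $\mathbf W$ gives
$$\cR^\natural/\varphi^j(\omega)\cong\cR^\sharp/\varphi^{-j}(\omega_\Omega).$$
By the choice of $Q$, this is zero for $j\ne0$ and is the Banach algebra $C\wtimes_KC$ for $j=0$. In $B_J(C^\flat)$ the element $t$ is a unit times a product of distinct $\varphi^j(\omega)$. Hence $t\cR^\natural=\omega\cR^\natural$, and this ideal is closed. Since $\omega_\Omega$ is not a zero divisor modulo $\omega$, neither is $\omega$ modulo $\omega_\Omega$.

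This proves the case $i=1$. The natural map $(B_\dR^+/t^i)\wtimes_{\Qp}C\to\cR^\natural/t^i$ therefore factors through the direct factor $(B^+_\dR/t^i)\wtimes_KC$, and the resulting map is bijective on graded pieces.
\end{proof}

\subsection{Lifting to characteristic zero}

\begin{lem}\label{lift}
Let $\kappa$ be as in Lemma \ref{charp}. Every sufficiently small pseudo-uniformizer $\varpi\in\Omega$ has the following property. Let $A$ be a $W(\OO_\Omega)$-algebra in which $[\varpi]$ divides $p$, and let $N$ be an $A$-module with a continuous linear action of $G_K$. Assume that $A$ and $N$ are $[\varpi]$-adically complete and $[\varpi]$-torsion free, that $A/[\varpi]$ is free over $\OO_\Omega/\varpi$, and that we are given an equivariant isomorphism
$$N/[\varpi]\cong A/[\varpi]\otimes_{\OO_\Omega}\cR^\circ(\epsilon^\kappa).$$
Then, after inverting $[\varpi]$, the groups $H^0(K,N)$ and $H^2(K,N)$ vanish and $H^1(K,N)$ is free of rank one. A morphism of pairs $(A,N)$ compatible with the given isomorphisms takes a generator to a generator.
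\end{lem}

\begin{proof}
Choose a cocycle $\bar c$ with values in $\cR^\circ(\epsilon^\kappa)$ which spans the line in Lemma \ref{charp}. Let $D$ be the complex of continuous cochains with values in $\cR^\circ(\epsilon^\kappa)$, augmented by a summand $\OO_\Omega$ in degree zero whose generator maps to $\bar c$. Then $D\otimes\Omega$ is an exact complex of Banach spaces. By the open mapping theorem, every sufficiently small $\varpi_1\ne0$ kills $H^i(D/a)$ for all $i\le2$ and all non-zero $a\in\OO_\Omega$. Take $\varpi=\varpi_1^3$.

If $D'$ is a complex of complete torsion free modules and $[\varpi_1]$ kills $H^i(D'/[\varpi_1^2])$, then $[\varpi_1]$ kills $H^i(D')$, by successive approximation. In particular it kills $H^2(K,N)$. Lift $\bar c$ modulo $\varpi$ to a cochain $c_0$ with values in $N$. Then $dc_0$ is $[\varpi_1^3]$ times a cocycle, so $dc_0=[\varpi_1^2]dy$ for some $y$. Thus $c=c_0-[\varpi_1^2]y$ is a cocycle congruent to $\bar c$ modulo $[\varpi_1^2]$.

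For any cocycle $c$ with this congruence property, the same observation applies to the cochain complex of $N$ augmented by $c$. So that complex is exact in degrees at most $2$ after inverting $[\varpi]$. All the assertions follow.
\end{proof}

We return to $\cW$. Choose a homomorphism $\kappa_0:U\to\Zp$ such that every $\kappa_0\circ\nu_o$ is ramified, and put $\kappa_i=\kappa_0(u_i)$. When working with a root $\beta\in o$, we regard $E_o$ as a subfield of $C$ by $\iota_\beta$. We take $K\supset L$ so large that the $\mu$-component of $\nu_o$ is trivial on $G_K$, and we let $\kappa$ be the restriction of $\kappa_0\circ\nu_o$ to $G_K$. Fix one $\varpi$ which satisfies Lemma \ref{lift} for all roots.

Let $W_\OO(-)=W(-)\otimes_{W(\FF)}\OO$, where $\FF$ acts through $\Omega$. Let $\bA^+(\cR)$ be the $[\varpi]$-adic completion of
$$W_\OO(\cR^\circ)\bigl[\pi/[\varpi]\bigr][x_1,\dots,x_d].$$
Modulo $[\varpi]$ it is a polynomial ring in $d+1$ variables over $\cR^\circ/\varpi$. Define $\bA^+(\Omega)$ in the same way, and put $\bA=\bA^+(\Omega)[1/[\varpi]]$. Consider the continuous map
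$$\Lambda\to\bA^+(\Omega),\qquad1+Y_i\mapsto[\epsilon]^{\kappa_i}(1+[\varpi]x_i).$$
Under this map $\psi_o|_{G_K}\equiv\epsilon^\kappa$ modulo $[\varpi]$. So Lemma \ref{lift} applies to $\bA^+(\cR)(\psi_o)$. Restricting classes to $G_K$ and choosing a generator, we obtain a linear form
$$\lambda_\beta:H^1(E_o,\Lambda(\psi_o))\to\bA.$$

Let $q=|\FF|$. For large $m$, the rule $[r]\mapsto(r^{1/q^m})^\natural$ defines $\OO$-algebra maps
$$\theta_m:\bA^+(\cR)\to\cR^{\natural\circ}\langle x_1,\dots,x_d\rangle,\qquad\theta_m:\bA\to C\langle x_1,\dots,x_d\rangle=\OO(\DD_m).$$
Here $\DD_m\subset\cW_C$ is the closed polydisc of radius $|\varpi|^{1/q^m}$ about the character $\chi_m$ of finite order with $\chi_m(u_i)=\zeta_{q^m}^{\kappa_i}$.

Let $A$ be the ring of $\DD_m$, of a smaller closed polydisc, or of a point of $\DD_m$. Lemma \ref{lift} applies to the unit ball of $N_A=\cR^\natural\wtimes_CA(\psi_o)$. Hence $H^2(K,N_A)=0$, and the specialization of $\lambda_\beta$ to $A$ is the natural map
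\begin{equation}\label{lambda}
H^1(E_o,\Lambda(\psi_o))\otimes_\Lambda A\to H^1(K,N_A)\cong A.
\end{equation}

\begin{lem}\label{identity}
Let $k\in X$ and $g\in\bA$. If, for all large $m$, the function $\theta_m(g)$ vanishes at the points of $\DD_m$ of weight $k$, then $g=0$.
\end{lem}

\begin{proof}
We have $\bA=\bA_0\langle x_1,\dots,x_d\rangle$, where $\bA_0$ is the ring of overconvergent Witt vectors $\sum_{i\ge0}\pi^i[c_i]$, with $c_i\in\Omega$ and $|c_i\varpi^i|\to0$. Suppose $g\neq0$. Dividing by a power of $\pi$, we may assume that its image $\bar g$ in $\Omega\langle x_1,\dots,x_d\rangle$ is non-zero.

For small $a_i\in\Zp$ we can substitute
$$x_i=\bigl(k(u_i)[\epsilon]^{a_i}-1\bigr)/[\varpi].$$
Modulo $\pi$ this is $(\epsilon^{a_i}-1)/\varpi$, which takes infinitely many values in $\OO_\Omega$ as $a_i$ varies. A non-zero element of a Tate algebra does not vanish on a product of infinite sets. So for suitable $a_i$ the result of substituting in $g$ is $g'=\sum\pi^i[c_i]$ with $c_0\ne0$.

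As $m\to\infty$, we have $|\theta_m([c_0])|\to1$ and $\limsup|\theta_m(g'-[c_0])|\le|\pi|$. Thus $\theta_m(g')\ne0$ for large $m$. But $\theta_m(g')$ is the value of $\theta_m(g)$ at the point $\chi(u_i)=k(u_i)\zeta_{q^m}^{\kappa_i+a_i}$, which has weight $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
Fix $\beta\in o$. By Lemma \ref{untilt}, an element of $B_e\otimes L$ whose $\beta$-component lies in $t^iB_\beta^+$ maps into $t^i\cR^\natural$. In particular $t_\xi\cR^\natural=t^{\xi_\beta}\cR^\natural$, and $\BB_a$ maps to $\cR^\natural$ if $a_\beta=0$.

Consider a $\overline{\mathbb Q}_p$-point of $\DD_m$. If $\exp_{\beta'}$ is defined there for some $\beta'\ne\beta$ in $o$, then it becomes a coboundary in such a $\BB_a$, so $\lambda_\beta$ kills it. If $\exp_\beta^*$ is defined there, then it factors through \eqref{lambda}, by Lemma \ref{untilt} and Shapiro's lemma. By Lemma \ref{BK}\,(1), at a point of $\DD_m\cap\cW^*$ of weight $k$ we therefore have
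\begin{equation}\label{kernel}
\bigcap_{\beta\in o,\ k_\beta\le0}\ker\lambda_\beta\subset H^1_f(E_o,\psi_o)\otimes C.
\end{equation}
For large $m$ the point $\chi_m$ lies in $\cW^*$. It has weight zero, so $H^1_f=0$ there, and \eqref{kernel} shows that the $\lambda_\beta$ are independent at $\chi_m$. Fix such an $m$. Let $\DD\subset\DD_m$ be a small polydisc about $\chi_m$, defined over a finite extension of $L$, on which they remain independent. Let $(e_\beta)$ be the dual basis. We have proved (1).

For (2), let $A=\OO(\DD)$ and $N=N_A$. By Lemma \ref{untilt} and (S), with scalars extended to $C$, the module $t^iN/t^{i+1}N$ has cohomology only in degree one, where it is an invertible $A/(s_\beta+i)$-module. So the inclusions between the $t^iN$ are injective on $H^1$.

Replacing $\xi$ by its inverse if necessary, assume $\xi_\beta\ge0$. Let $c$ be the chosen generator of $H^1(K,N)$. Multiplication by $t_\xi$ identifies $\xi^*N$ with $t^{\xi_\beta}N$. This module thus has no $H^2$, and its $H^1$ is generated by $t_\xi\,\xi^*c=ac$ for some $a\in A$. It follows that
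$$A/a\cong H^1(K,N/t^{\xi_\beta}N),$$
so $a$ is a unit times $\prod_{0\le i<\xi_\beta}(s_\beta+i)$. The definition of $S_\xi$ gives $\lambda_\beta(S_\xi v)=a\,\xi^*(\lambda_\beta(v))$ for every section $v$. This proves (2).

For (3), choose classes $z_i$ in the modules $H^1(E_o,\Lambda(\psi_o))$ which form a basis over $\Frac\Lambda$. Write $P$ in the corresponding coordinates. We may assume that its coefficients lie in $\Lambda$. Choose a non-zero $g\in\Lambda$ such that the locus $g\ne0$ lies in $\cW^*$, the $z_i$ form a basis there, and the hypothesis on $P$ holds there.

Let $\Theta$ be the block diagonal matrix $(\lambda_\beta(z_i))$ over $\bA$, and let $\Theta'$ be its adjugate. Let $v=(v_\beta)$ be a vector of indeterminates with $v_\beta=0$ when $k_\beta\le0$. By \eqref{kernel}, the coefficients of the polynomial $gP(\Theta'v)$ vanish at the points of weight $k$ in $\DD_m$, for all large $m$. They are zero by Lemma \ref{identity}. Since $g$ and $\det\Theta$ are not identically zero on $\DD$, we obtain (3).
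\end{proof}

\section{Irreducibility of the difference module}\label{sec_irr}

Choose a polydisc $\DD$ as in Proposition \ref{split} in each component. Let $\Xi$ be a non-zero integer multiple of the lattice $X$ which preserves all of them. We call an $\cM$-subspace \emph{stable} if it is preserved by $S_\xi$ for all $\xi\in\Xi$.

\begin{thm}\label{irreducible}
For all integers $D_o\ge0$, the only stable subspaces of $\bigotimes_o\Sym^{D_o}\bH_o^*$ are zero and the whole space.
\end{thm}

The operators $S_\xi$ identify the different components, so we work on $\cW^0$. We will repeatedly use the following consequence of Lemma \ref{connected}: if a wall meets $\DD$, then a meromorphic identity on the wall which holds inside $\DD$ holds on the whole wall. Every wall through a point $\xi\in\Xi$ meets $\DD$, in the translate of the centre by $\xi$.

The \emph{chambers} of $\Xi$ are the non-empty sets on which each $\xi_\beta$ has a fixed non-zero sign. A chamber is $p$-adically dense in $\Xi$, and hence lies in no proper analytic subset of $\cW^0$. Two roots which are not opposite are both positive on some chamber. If $\xi$ lies in a chamber on which at least two roots of $o$ are positive, then by Lemma \ref{BK} all the $\exp_\beta$ and $\exp_\beta^*$ with $\beta\in o$ which are defined at $\xi$ are non-zero there. We call such a point \emph{good} for $o$.

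Let $\cM_\DD=\Frac\OO(\DD)$. Let $h_\beta$ be the endomorphism of $\bigoplus_o\bH_o\otimes_\cM\cM_\DD$ which fixes $e_\beta$, multiplies $e_{-\beta}$ by $-1$, and kills the other basis vectors. It acts on tensors as a derivation.

\begin{lem}\label{torus}
After extension of scalars to $\cM_\DD$, every stable subspace of $\bH_o$ or of $\bigotimes_o\Sym^{D_o}\bH_o^*$ is preserved by all the $h_\beta$.
\end{lem}

\begin{proof}
The monomials in the $e_\beta$, or in the $\lambda_\beta$, form a basis in which the $S_\xi$ are diagonal. By uniqueness of the reduced echelon form, each vector $v$ in the reduced echelon basis of a stable subspace spans a stable line. Let $g$ be the ratio of two non-zero coordinates of $v$. Then
$$\xi^*g/g=\prod_{\alpha\in\Phi}a_{\alpha,\xi}^{\,n_\alpha}\qquad(\xi\in\Xi),$$
where $(n_\alpha)$ is, up to sign, the difference of the exponents of the two monomials. We must show that $n_\beta=n_{-\beta}$, for then $v$ is an eigenvector of $h_\beta$.

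The divisor of $g$ on $\DD$ has finitely many components. So we can choose $\eta\in\Xi$ with $j=\eta_\beta>0$, such that $g$ has order zero along the walls $s_\beta=\pm j$. Take $\xi=\eta^2$ and compare orders along $s_\beta=-j$. The left side has order zero. By Proposition \ref{split}\,(2), $a_{\beta,\xi}$ has order $1$, $a_{-\beta,\xi}$ has order $-1$, and the other factors have order zero.
\end{proof}

\begin{lem}\label{semisimple}
Each $\bH_o$ is a sum of minimal non-zero stable subspaces.
\end{lem}

\begin{proof}
Let $N\neq0$ be the sum of all such subspaces. By Lemma \ref{torus} it is spanned over $\cM_\DD$ by the $e_\beta$ with $\beta$ in some subset $o'\subset o$. The group $\Gal(L/\Qp)$ acts on $\bH_o$ through the coefficients. It permutes the $S_\xi$ up to scalars, so it preserves $N$. An element $\sigma$ carries the wall $s_\beta=j$ with its section $\exp_\beta$ to the wall $s_{\sigma\beta}=j$ with its section $\exp_{\sigma\beta}$.

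Let $\beta\in o'$. Choose a good point $\xi$ with $j=\xi_\beta>0$, near which $N$ is a subbundle. By Proposition \ref{split}\,(1) and analytic continuation, $\exp_\beta$ lies in $N$ along the wall $s_\beta=j$. It is not identically zero there. Hence the same holds for $\exp_{\sigma\beta}$ along $s_{\sigma\beta}=j$. Restricting to $\DD$ gives $\sigma\beta\in o'$. Thus $o'=o$.
\end{proof}

Fix a stable subspace $V\subset\bigotimes_o\Sym^{D_o}\bH_o^*$. Let $\fg\subset\bigoplus_o\End_\cM(\bH_o)$ be the Lie algebra of elements which preserve $V$ and all the stable subspaces of all the $\bH_o$. It is normalized by the $S_\xi$ with $\xi\in\Xi$. By Lemma \ref{torus}, $\fg\otimes\cM_\DD$ contains every $h_\beta$.

\begin{lem}\label{abs_irr}
The action of $\fg$ on $\bH_o$ is absolutely irreducible.
\end{lem}

\begin{proof}
Let $\mathfrak a\subset\End_\cM(\bH_o)$ be the associative algebra generated by $\fg$. Its radical maps a minimal stable subspace onto a smaller stable subspace, and so is zero by Lemma \ref{semisimple}. Over $\cM_\DD$ the semisimple algebra $\mathfrak a$ contains all diagonal matrices. It is therefore the algebra of block diagonal matrices for some partition of $o$. We must show that there is only one block.

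Let $z$ generate the centre of $\mathfrak a$ over $\cM$. Then $ze_\beta=z_\beta e_\beta$, and $z_\beta=z_{\beta'}$ exactly when $\beta$ and $\beta'$ lie in the same block. Let $\mathcal G$ be the set of good points at which $z$ is regular and the discriminant of its minimal polynomial does not vanish. Let $\xi\in\mathcal G$ and $\beta\in o$. By analytic continuation, $\exp_\beta$ or $\exp_\beta^*$ (according to the sign of $\xi_\beta$) is an eigenvector of $z$ along the wall $s_\beta=\xi_\beta$. The eigenvalue continues $z_\beta$. Let $w_\beta(\xi)$ be its value at $\xi$. As the discriminant is non-zero at $\xi$, the multiplicity of $w_\beta(\xi)$ as an eigenvalue of $z(\xi)$ is the size of the block of $\beta$.

We claim that the validity of an equality $w_\beta(\xi)=w_{\beta'}(\xi)$ does not depend on $\xi\in\mathcal G$. Let $\xi$ and $\xi\eta$ lie in $\mathcal G$. The element $S_\eta zS_\eta^{-1}$ is central in $\mathfrak a$. So it equals $\Pi(z)$ for a polynomial $\Pi$ over $\cM$, of degree less than that of the minimal polynomial of $z$. The eigenvalues of $z$ and of $\Pi(z)$ are integral over the normal local ring at $\xi$, and the discriminant is a unit there. Hence the coefficients of $\Pi$ are regular at $\xi$. On $\DD$ we have $\eta^*z_\beta=\Pi(z_\beta)$. Continuing along the wall $s_\beta=\xi_\beta$ gives
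$$w_\beta(\xi\eta)=\Pi_\xi(w_\beta(\xi))\qquad\text{for all }\beta\in o,$$
where $\Pi_\xi$ is the specialization of $\Pi$ at $\xi$. This proves the claim.

If $\beta'\ne\pm\beta$, choose $\xi\in\mathcal G$ at which both roots are positive. Applying $z(\xi)$ to the unique relation of Lemma \ref{BK}\,(2) gives $w_\beta(\xi)=w_{\beta'}(\xi)$. Since $|o|\ge3$, the claim shows that at each $\xi\in\mathcal G$ all the $w_\beta(\xi)$ have a common value $w$.

So $z(\xi)$ acts by $w$ on the span of the $\exp_\beta$, which has codimension one in $H^1_f$. It also acts by $w$ on $H^1/H^1_f$, whose dual is spanned by the $\exp_\beta^*$. Hence $w$ has multiplicity at least $|o|-1$. Every block thus has at least $|o|-1$ elements, and so there is only one.
\end{proof}

It follows that $\fg$ is reductive, and that $\fg'=[\fg,\fg]$ acts absolutely irreducibly on each $\bH_o$. In the next lemma $-o$ may be equal to $o$.

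\begin{lem}\label{no_pairing}
There is no non-zero $\fg'$-invariant pairing $b:\bH_o\times\bH_{-o}\to\cM$.
\end{lem}

\begin{proof}
Such a pairing would be perfect and unique up to a scalar. It would thus be an eigenvector of each $h_\beta$. The eigenvalue is zero, because the traces of $h_\beta$ on $\bH_o$ and $\bH_{-o}$ add up to zero. Hence $b(e_\beta,-)$ is a multiple of $\lambda_{-\beta}$.

Choose a good point $\xi$ at which $b$ is regular and perfect. By Proposition \ref{split}\,(1) and analytic continuation, at $\xi$ the form $b(\exp_\beta,-)$ is a non-zero multiple of $\exp^*_{-\beta}$, for each $\beta\in o$ with $\xi_\beta>0$. By Lemma \ref{BK}, the vectors $\exp_\beta$ are linearly dependent and the forms $\exp^*_{-\beta}$ are linearly independent. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irreducible}]
It suffices to show that $\fg'=\bigoplus_o\mathfrak{sl}(\bH_o)$. We check this over an algebraic closure of $\cM_\DD$.

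If $o\ne-o$, then the image of $\fg$ in $\End(\bH_o)$ is irreducible and contains all diagonal matrices, so it is everything. If $o=-o$, we use a theorem of Kostant \cite[Thm.\,1.2]{Katz}: a semisimple Lie algebra of matrices which acts irreducibly and contains $\mathrm{diag}(1,0,\dots,0,-1)$ is $\mathfrak{sl}$, $\mathfrak{so}$ or $\mathfrak{sp}$. Lemma \ref{no_pairing} excludes the last two. Thus each $\mathfrak{sl}(\bH_o)$ is the isomorphic image of a simple factor of $\fg'$.

Suppose that two orbits $o\neq o'$ give the same factor. For $\beta\in o$ the element $h_\beta$ is not scalar on $\bH_o$, so it is not scalar on $\bH_{o'}$. Hence $o'=-o$. As a $\fg'$-module, $\bH_{-o}$ is then isomorphic to $\bH_o$ or to its dual. The first is impossible because $h_\beta$ has eigenvalues $(1,0,\dots,0)$ and $(-1,0,\dots,0)$ on these spaces and $|o|\ge3$. The second contradicts Lemma \ref{no_pairing}. So the factors are distinct.
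\end{proof}

\begin{proof}[Proof of Theorem \ref{BKdense}]
We may assume that $P$ is homogeneous in each summand, of degree $D_o$ say. By Proposition \ref{split}\,(2) and (3), all the $S_\xi P$ with $\xi\in\Xi$ vanish at the vector $\sum_{k_\beta>0}e_\beta$. Since $k$ is primitive, this vector has a non-zero component in every $\bH_o$. So the $S_\xi P$ span a proper stable subspace, which is zero by Theorem \ref{irreducible}.
\end{proof}

\section{Applications}\label{sec_appl}

\subsection{The general linear group}
We use the notation of Example \ref{ex_GL}. An element $k=(k_\sigma)$ of $X$ \emph{lifts} $\uk$ if $k_\tau$ is the multiset of the $k_\sigma$ with $\sigma|_F=\tau$.

\begin{prop}\label{tangent}
Let $[E:\Qp]\ge3$ and $\rhobar=\Ind_E^F\bar\chi$. If $\uk$ has a primitive lift $k$, then $\Sigma(\uk,E)$ is dense in $\Spec R^\square$.
\end{prop}

\begin{proof}
Choose a component of $\cW$ which lifts $\bar\chi|_U$. Extend its universal character to $E^\times$ by a constant value on a uniformizer, so that it lifts $\bar\chi$. Inducing gives a lift $\rho_\Lambda$ of $\rhobar$, and so a map $R^\square\to\Lambda$. We write $\rho_\chi$ for its specializations.

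By \cite[Thms.\,1.1, 1.2]{BIP}, $R^\square$ is $\OO$-flat and its irreducible components are distinguished by the restriction of the determinant to $\mu_{p^\infty}(F)$. Up to a fixed sign character, $\det\rho_\chi$ is $\chi|_{F^\times}$. So every irreducible component contains the image of $\Spec\Lambda$ for a suitable component of $\cW$.

Let $\widetilde R=R^\square\wtimes_\OO\Lambda=R^\square\br{Y_1,\dots,Y_d}$ and $I=\ker(\widetilde R\to\Lambda)$. Let $f\in R^\square$ vanish on $\Sigma(\uk,E)$. Since $\widetilde R$ is flat over $R^\square$, it suffices to show that $f$ is zero in the local ring $\widetilde R_I$. Suppose it is not.

By Mackey's formula,
\begin{equation}\label{mackey}
\ad\rho_\Lambda=\Ind_E^F\Lambda\oplus\bigoplus_o\Ind_{E_o}^F\Lambda(\psi_o).
\end{equation}
Thus $H^2(F,\ad\rho_\chi)=0$ for all $\chi$. So $R^\square[1/p]$ is regular at $\rho_\chi$, and $\widetilde R_I$ is regular. For a finitely generated $\Lambda$-module $N$ we have
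$$\Hom_\Lambda(I/I^2,N)=Z^1(G_F,\ad\rho_\Lambda\otimes N).$$
The leading form of $f$ in $\widetilde R_I$ is therefore a non-zero homogeneous polynomial $f_D$, of some degree $D$, on $Z=Z^1(G_F,\ad\rho_\Lambda)\otimes\Frac\Lambda$.

The derivation $\partial/\partial Y_i$ of $\widetilde R$ kills $f$. On the graded ring of $\widetilde R_I$ it induces, up to sign, differentiation in the direction of the cocycle $(\partial\rho_\Lambda/\partial Y_i)\rho_\Lambda^{-1}$. So $f_D$ is invariant under translation by these $d$ cocycles. Together with the unramified class, they give a basis of the $H^1$ of the first summand of \eqref{mackey}.

Let $Z_0\subset Z$ be spanned by the coboundaries and a cocycle representing that unramified class. After choosing representing cocycles, we can view $f_D$ as a non-zero polynomial on
$$Z_0\oplus\bigoplus_oH^1(E_o,\Lambda(\psi_o))\otimes\Frac\Lambda.$$
Expand it in coordinates on $Z_0$, and let $P$ be a non-zero coefficient. We show that $P$ satisfies the hypothesis of Theorem \ref{BKdense}, which is the desired contradiction.

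Let $\chi$ have weight $k$ and residue field $L'$. After discarding the zero set of a non-zero element of $\Lambda$, we may assume that the leading form and our bases specialize at $\chi$, and that $(\chi/k)\circ\nu_o\neq1$ for all $o$. The last condition says that $\WD(\rho_\chi)$ is irreducible. Any Weil representation with the same restriction to inertia is then an unramified twist of it. So all closed points of the generic fibre of the potentially crystalline deformation ring of this inertial type and of weight $\uk$ lie in $\Sigma(\uk,E)$.

This generic fibre is formally smooth \cite[Thm.\,3.3.8]{Kis}, so $f$ is zero on it. A cocycle $v$ with class in $H^1_f(F,\ad\rho_\chi)$ is a tangent vector to it, and hence is tangent to a formal arc $\alpha:R^\square\to L'\br y$ with $\alpha(f)=0$. The map $(\alpha,\chi):\widetilde R\to L'\br y$ sends $I$ into $(y)$, and
$$\alpha(f)\equiv f_D(v)\,y^D\pmod{y^{D+1}}.$$
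Thus $f_D$ vanishes at $\chi$ on $Z_0\oplus\bigoplus_oH^1_f(E_o,\psi_o)$. So $P$ vanishes there on $\bigoplus_oH^1_f(E_o,\psi_o)$, as required.
\end{proof}

\begin{lem}\label{coxeter}
Let $w$ be a Coxeter element of an irreducible root system. Every non-zero linear form on the span of the roots has a Weyl conjugate which vanishes on no $w$-orbit of roots.
\end{lem}

\begin{proof}
This is clear in rank one. In higher rank we use the Coxeter plane \cite[Ch.\,V, \S6]{Bou}. It is an irreducible real representation of $\langle w\rangle$, it occurs with multiplicity one, and it meets an open Weyl chamber. No root is orthogonal to it, so it is contained in the span of every $w$-orbit of roots. Take the conjugate of the form which is dominant for this chamber. A vector in the open chamber is a combination of the simple roots with positive coefficients, so the form does not vanish on it.
\end{proof}

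\begin{proof}[Proof of Theorem \ref{A}]
Suppose that some $k_\tau$ is not scalar. In case (a), the roots lying over $\tau$ form a root system of type $A_{n-1}$, on which some Galois element acts as a Coxeter element $w$. Every orbit $o$ contains a $w$-orbit of these roots, so Lemma \ref{coxeter} gives a primitive lift of $\uk$. In case (b), place the integer of multiplicity one at an embedding $\sigma$. Every orbit contains a root of the form $\sigma-\sigma'$, so the lift is again primitive. In both cases Proposition \ref{tangent} gives density.

Suppose that $\uk$ is scalar and $x\in\Sigma(\uk,E)$. A twist of $\rho_x$ has all its Hodge--Tate weights equal to zero. This twist is potentially unramified and agrees with its Weil--Deligne representation. So $\rho_x$ is induced from a character of $G_E$, and has abelian image on $G_{E'}$, where $E'$ is the Galois closure of $E/F$. This is a closed condition on $\Spec R^\square$. It is a proper one: if all $s_\beta(\chi)\ne0$, then it fails on an arc through $\rho_\chi$ tangent to a non-zero class in $H^1(E_o,\psi_o)$.
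\end{proof}

\subsection{Reductive groups}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\widehat T\subset G$ and $w$ be the torus and the Coxeter element attached to $\rhobar$. Let $T_0$ be the unramified torus over $F$ dual to $(\widehat T,w)$. It splits over the unramified extension $E$ of degree $h$. Let $T$ be its restriction of scalars to $\Qp$, and let $\Phi$ consist of one copy of the roots of $G$ for each $\tau$. Every $w$-orbit of roots has $h$ elements and sum zero \cite[Ch.\,VI, \S1.11]{Bou}. So the assumptions of section \ref{sec_gen} hold, with $E_o=E$. By Lemma \ref{coxeter}, the given weight is represented by a primitive $k\in X$.

Fix a Frobenius element, and lift its image under $\rhobar$ to an $\OO$-point $\dot w$ of the normalizer of $\widehat T$. Given a character $\chi$ of $U$, let $\rho_\chi$ send this Frobenius element to $\dot w$. On inertia, let it factor through $\OO_E^\times$ and be defined by
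$$\nu(\rho_\chi(x))=\chi\bigl(N_{E/F}\,\nu(x)\bigr),\qquad\nu\in X^*(\widehat T)=X_*(T_0).$$
This is the Langlands correspondence for $T_0$. On a suitable component of $\cW$ it gives a lift $\rho_\Lambda$ of $\rhobar$.

The element $\dot w^h$ is central \cite{Kos}, and $\nu_o$ is trivial on $F^\times$. Hence \eqref{mackey} holds, with $\operatorname{Lie}\widehat T\otimes\Lambda$ as its first summand. In characteristic zero this summand has no $H^2$. Its $H^1$ modulo unramified classes is the space of homomorphisms on $U$, so the cocycles $(\partial\rho_\Lambda/\partial Y_i)\rho_\Lambda^{-1}$ give a basis of it.

If $\chi$ has weight $k$, then $\rho_\chi$ is potentially crystalline of the given weight. For $\chi$ outside a proper closed subset of $\Spec\Lambda$, no root is trivial on its inertial type and no non-trivial Weyl element fixes that type. The centralizer of the type is then $\widehat T$. Any Weil representation extending the type sends Frobenius into $\dot w\widehat T$. Modulo the centre, it therefore has finite image and finite centralizer, and so it lies in no proper parabolic subgroup.

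Finally, the generic fibres of $G$-valued potentially crystalline deformation rings are regular \cite[\S3.3]{BG}. These are all the facts used in the leading form argument of Proposition \ref{tangent}. That argument shows that a function vanishing at the points in question vanishes on every irreducible component which contains the image of $\Spec\Lambda$.
\end{proof}

\end{document}
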